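# A Sharp Delocalization Transition for an Anderson Impurity in a Semiconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a symmetric Anderson impurity in a one-dimensional semiconductor with a hybridization gap. Calculations on 25-site chains have found that a doped hole is localized for small impurity hybridization $V_0$ and extended for large $V_0$. We prove that in the infinite chain, for every Coulomb repulsion $U_0>0$, these regimes are separated by exactly one continuous transition. We bound the critical hybridization $V_c$ from both sides in closed form and find that it grows as $\sqrt{U_0}$. Below $V_c$ the binding energy of the hole vanishes as $(V_c-V_0)^2$ and its localization length diverges as $(V_c-V_0)^{-1}$. Above $V_c$ its charge and spin densities near the impurity are $O(L^{-3})$ in a chain of $L$ sites. The half-filled system is a gapped singlet for all couplings. The proofs map the impurity onto a junction of four ferromagnetic Ising chains and use no expansion in $U_0$.

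## I. Introduction

A magnetic impurity in a metal is screened by electrons arbitrarily close to the Fermi energy. A semiconductor has no such electrons, but there the impurity can bind a carrier inside the gap. This paper determines when it does so, and how the bound state disappears.

We begin with what is known. For a host with a hard gap, the numerical renormalization group finds that the symmetric impurity is never screened [1–3]. Galpin and Logan [4] supported this with an analysis of perturbation theory to all orders. A substitutional impurity in a host with a hybridization gap is different. Removing one f-orbital from such a host leaves a state at zero energy [5,6], to which the impurity couples.

Yu and Guerrero [7] studied the substitutional problem with the density matrix renormalization group on 25 sites. They found a singlet at half filling. A doped hole and its spin stayed near the impurity for small $V_0$ and spread over the chain for large $V_0$. They estimated the boundary from the levels of an isolated site, and left open whether the gradual crossover they saw was a finite size effect. To our knowledge this has not been settled.

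Existing rigorous results do not reach this question. Spin reflection positivity determines the ground state spin of finite half-filled lattices [8,9], but gives no gap. Stability theorems for free fermions give a gap only for weak interactions [10]. The ground state energy of an impurity model can be approximated efficiently [11–13], but this does not show that a transition is unique or determine its exponents.

Here we treat the model of Ref. [7] for all $U_0>0$. In section II we present the Hamiltonian and rewrite it as an Ising ferromagnet. In section IIIA we show that the half-filled system is a gapped singlet. In section IIIB we add a hole, prove that there is a single transition, and describe the two phases. In section IIIC we follow the midgap states to the band edge and obtain the critical exponents. The technical estimates are proved in the appendix.

## II. The 1D Anderson Hamiltonian with an Impurity

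We take an open chain with $L=2\ell+1$ sites, $i=-\ell,\dots,\ell$, and

$$H=-t\sum_{i\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.})+\sum_{i\sigma}V(i)(c^\dagger_{i\sigma}f_{i\sigma}+{\rm h.c.})+U_0\left(n^f_{0\uparrow}-\tfrac12\right)\left(n^f_{0\downarrow}-\tfrac12\right).\tag{1}$$

Here $V(0)=V_0$, and $V(i)=V$ otherwise. We call the one-particle hopping matrix $h$. The host has a gap $\Delta=2\delta$, where $\delta=\sqrt{t^2+V^2}-t$. Both the spin $S$ and the charge pseudospin $I$ are conserved [14].

Throughout, $t,V,U_0>0$ are fixed and $L$ is large. The letter $C$ denotes positive constants that do not depend on $L$, or on $V_0$ in a given compact subset of $(0,\infty)$. We write $x\asymp y$ if $1/C\le x/y\le C$.

The orbitals that are odd under $i\to-i$ form a free chain of $\ell$ sites. Its lowest excitation energy $\delta_L$ satisfies $V^2/\delta_L-\delta_L=2t\cos[\pi/(\ell+1)]$, so $\delta_L\downarrow\delta$. Unless stated otherwise we leave this chain in its ground state and work with the even orbitals. We denote the ground state by $\Psi_0$ and its energy by $E_0$, and set $H'=H-E_0$.

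If $f_0$ is deleted, the Green's function of the orbital $c_0$ is given by

$$\frac1{g_L(\omega)}=\omega+2t\,\frac{\sinh \ell\kappa}{\sinh(\ell+1)\kappa},\qquad 2t\cosh\kappa=\frac{V^2}{\omega}-\omega .\tag{2}$$

It decreases from $+\infty$ to $0$ on $0<\omega<\delta_L$. For $\omega\le\delta$,

$$g_L(\omega)\downarrow g(\omega)=\frac1{\omega+2te^{-\kappa}}\quad(L\to\infty),\qquad g(\delta)=\frac{\delta}{V^2}.\tag{3}$$

**Ising form.** The matrix $h$ is invertible, and $f_i=V(i)h^{-1}c_i$. Working outward from the impurity, we can therefore write each even orbital as an $L$-independent polynomial in $h$ and $h^{-1}$ acting on $f_0$. Hence the Lanczos procedure started from $d_0=f_0$ exhausts the even orbitals. It gives a chain $d_0,\dots,d_{2M-1}$, with $M=\ell+1$, zero site energies, and hoppings $t_n>0$. Only $t_0=V_0$ depends on $V_0$, and each $t_n$ is independent of $L$ for large $L$.

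We call an operator of norm at most $C$ *local* if it involves a fixed set of lattice sites. We call it *chain-local* if it involves a fixed set of the $d_n$.

Introduce Majorana operators by $d_{n\uparrow}=(-i)^n(\gamma^1_n+i\gamma^2_n)/2$ and $d_{n\downarrow}=(-i)^n(\gamma^3_n+i\gamma^4_n)/2$. Then

$$H=-\frac12\sum_{a=1}^4\sum_n t_nb^a_n-\frac{U_0}4K,\qquad b^a_n=i\gamma^a_n\gamma^a_{n+1},\qquad K=\gamma^1_0\gamma^2_0\gamma^3_0\gamma^4_0 .\tag{4}$$

Spin and pseudospin together generate the SO(4) rotations of the index $a$. The parities $P_a=b^a_0b^a_2\cdots b^a_{2M-2}$ commute with every $b$ and anticommute with $K$. Thus the signs $\theta_a=P_aP_4$ are conserved and label eight sectors. In each sector

$$Z_0=P_4,\quad X_0=K,\quad Z_{a,m}=b^a_{2m}b^a_{2m+2}\cdots b^a_{2M-2},\quad X_{a,m}=b^a_{2m-1}\qquad(1\le m<M)$$

are a complete set of Pauli matrices. With $Z_{a,M}=1$, the Hamiltonian in the sector $\theta$ is

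$$H_\theta=-\frac{U_0}4X_0-\frac{V_0}2\sum_a\theta_aZ_0Z_{a,1}-\frac12\sum_{a}\sum_{m=1}^{M-1}\left(t_{2m}Z_{a,m}Z_{a,m+1}+t_{2m-1}X_{a,m}\right).\tag{5}$$

This is a transverse field Ising model with four legs joined at a central spin. The ingredients of the mapping are known: the Majorana form of the Anderson model [15], its representation by a slave spin [16], and the relation between spin chain junctions and Kondo models [17]. We use it to bring ferromagnetic correlation inequalities to the problem.

Flipping $Z_0$ reverses every $\theta_a$, so the sectors are of three types. There is one sector $(++++)$, with Hamiltonian $H_+$. There are three of type $(--++)$, with the same fermion parity, and four of type $(-+++)$, with the opposite parity.

By the Perron–Frobenius theorem each sector has a unique ground state, which is a positive function of the $Z$-configuration $z$. Let $\Phi_0$ and $\Phi_1$ be the normalized ground states for $(++++)$ and $(-+++)$. Let $\epsilon_L$ be the energy of $\Phi_1$ minus that of $\Phi_0$, and let $\psi=\langle\Phi_1|\Phi_0\rangle>0$.

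The operator $\gamma^1_0$ reverses $\theta_1$, anticommutes with $X_0$, and commutes with the other Pauli matrices defined above. It therefore acts as $Z_0$, up to a phase. A chain-local Majorana monomial that preserves the sectors is a product of $b$'s and $K$, and hence of Pauli matrices on a fixed set of spins.

In the appendix we prove four properties.

**(a)** The ground state energy of $H_\theta$ minus that of $H_+$ is nondecreasing in each bond strength and nonincreasing in each transverse field.

**(b)** $\langle\Phi_1|Z_0|\Phi_0\rangle\asymp\psi$.

**(c)** $\partial\epsilon_L/\partial V_0\ge\epsilon_L\psi^2/V_0$.

**(d)** For a fixed spin $j$, $\Phi_0(z^j)\le C\,\Phi_0(z)$, where $z^j$ is $z$ with spin $j$ flipped.

**Quasiparticles.** The even eigenvalues of $h$ are $\pm e_k$, with amplitudes $u_k>0$ on $f_0$. The smallest, $e_{\min}<\delta_L$, solves $\omega=V_0^2g_L(\omega)$. It has a positive limit, which equals $\delta$ when $V_0\ge V$.

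Let $a_k$ annihilate a quasiparticle of the $U_0=0$ system. There are four families (particle or hole, spin up or down), and we suppress the family index. Then

$$[a_k,H]=e_ka_k+u_k\zeta ,\tag{6}$$

where $\zeta$ is $\zeta_\sigma=U_0f_{0\sigma}(n^f_{0,-\sigma}-\frac12)$ for particles and $-\zeta_\sigma^\dagger$ for holes. For a vector $\Phi$ we put $Y_k=a_k\Phi/u_k$ and define

$$\|\Phi\|_*=\|\Phi\|+\max_k\|Y_k\|+\max_{k\ne k'}\frac{\|Y_k-Y_{k'}\|}{|e_k-e_{k'}|},$$

with $k$ and $k'$ in the same family. The anticommutator of $a_k$ with a local orbital is $u_k$ times a polynomial in $e_k^{\pm1}$. Thus $\|O\Phi\|_*\le C\|\Phi\|_*$ for local $O$.

Suppose that $\Phi$ lies in the subspace $H'\le E$, with $E<e_{\min}$. Integrating eq. (6) gives the standard pull-through formula [18]

$$a_k\Phi=-u_k\int_0^\infty d\tau\,e^{-\tau e_k}e^{-\tau H'}\zeta\, e^{\tau H'}\Phi .\tag{7}$$

So $\|\Phi\|_*\le C\|\Phi\|$ whenever $e_{\min}-E\ge1/C$. In particular, $\|\Psi_0\|_*\le C$. The last property, also proved in the appendix, says that such states differ only near the impurity.

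**(e)** Given $C_0$ and $\eta>0$, there is an $r$, independent of $L$, for which the following holds. If $\Phi$ and $\Phi'$ are unit vectors with $\|\Phi\|_*,\|\Phi'\|_*\le C_0$, then $\|\Phi-O\Phi'\|\le\eta$ for some $O$ built from $d_0,\dots,d_r$ with $\|O\|\le3$.

## III. Results

### A. Half-Filled Case

We show that for all $U_0,V_0>0$ the ground state is unique, has $S=I=0$, and lies below every other state by a gap that does not close as $L\to\infty$.

Consider a sector in which the $\theta_a$ are not all equal. Keep two legs with opposite signs, and cut the other two from the center. By (a), this cannot increase the energy of the sector relative to $(++++)$.

What remains is a single Ising chain, that is, a free Majorana chain with hoppings $\dots,t_1,V_0,U_0/2,V_0,t_1,\dots$. Equal and opposite signs correspond to its two fermion parities. The energy difference is therefore its lowest one-particle energy $\omega_-$, given by

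$$\omega_-+\frac{U_0}2=V_0^2\,g_L(\omega_-),\qquad 0<\omega_-<\delta_L.\tag{8}$$

By eq. (3), $\omega_-\ge1/C$. Thus the other seven sectors lie at least $\omega_-$ above $\Phi_0$, and $\Psi_0=\Phi_0$. Being nondegenerate, this state has $S=I=0$ and is half filled.

It remains to bound the lowest excitation energy $x$ within $(++++)$. Split the corresponding real eigenvector into its positive and negative parts, and normalize them to get nonnegative vectors $\Phi_\pm$. These have disjoint supports. Since the off-diagonal elements of $H_+$ are nonpositive, $\langle\Phi_\pm|H'|\Phi_\pm\rangle\le x$.

Hence $\Phi_\pm$ lie within $C\sqrt x$ of the subspace $H'\le e_{\min}/2$. By eq. (7) and (e), there is a chain-local $O$ with

$$|\langle\Phi_+|O|\Phi_-\rangle|\ge\tfrac12-C\sqrt x .\tag{9}$$

Only the part of $O$ that preserves the sectors contributes, so we may assume that $O$ acts on a fixed set of spins.

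Now write $\Phi_-=F\Phi_0$, and let $\lambda_j$ be the transverse field on spin $j$. Then

$$x\ge\langle\Phi_-|H'|\Phi_-\rangle=\frac12\sum_j\lambda_j\sum_z\Phi_0(z)\Phi_0(z^j)\,[F(z^j)-F(z)]^2 .$$

By (d), flipping a fixed spin in the argument of $F$ changes $F\Phi_0$ by at most $C\sqrt x$ in norm. Using (d) again, the same holds for a fixed set of flips. It follows that $\|O\Phi_--FO\Phi_0\|\le C\sqrt x$.

But $FO\Phi_0$ vanishes on the support of $\Phi_+$. So the left side of eq. (9) is at most $C\sqrt x$, and $x\ge1/C$. This proves the gap.

A unique gapped ground state of a short-range lattice fermion Hamiltonian has exponentially decaying connected correlations [19]. The exponential decay of the spin correlations seen in Ref. [7] therefore holds for all couplings.

### B. Doped Case

We now remove one electron. We show that the ground state is a unique spin doublet with excitation energy $\epsilon_L$, and that $\epsilon=\lim\epsilon_L$ exists. Let $\Psi_1$ be its $S^z=1/2$ member, with hole density $\rho(i)$ and spin density $S^z(i)$.

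Our main result is that there is a single critical hybridization $V_c$, which separates two phases:

i) **$V_0<V_c$.** The hole is bound, with $\epsilon<\Delta/2$. Both $\rho(i)$ and $S^z(i)$ decay exponentially in $|i|$, uniformly in $L$.

ii) **$V_0\ge V_c$.** The hole is unbound, with $\epsilon=\Delta/2$. At each fixed site, $\rho(i)$ and $S^z(i)$ vanish as $L\to\infty$. For $V_0>V_c$ they are $O(L^{-3})$.

The critical value is nondecreasing in $U_0$ and obeys $V_-\le V_c\le V_+$. Here $V_->V$, and

$$(V_-^2-V^2)\left(9V_-^2-\frac{\Delta^2}4\right)=\frac{U_0^2V^2}4,\qquad V_+=V\sqrt{1+\frac{U_0}\Delta}.\tag{10}$$

**The energy of the hole.** Equation (8) gives $\epsilon_L\ge\omega_-$. For an upper bound, let $\alpha=i\gamma^2_0\gamma^3_0\gamma^4_0$. Then $[H,\alpha]=\pm i(U_0/2)\gamma^1_0+iV_0\beta$, where $\beta$ is Hermitian and is a sum of three cubic monomials. Thus $\|\beta\|\le3$. Both $\alpha$ and $\beta$ anticommute with every $\gamma^1_n$.

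Let $A$ be a real linear combination of $\alpha$ and the $\gamma^1_n$ with odd $n$, normalized so that $A^2=1$. Since $A\Psi_0$ is a unit vector of the opposite fermion parity, $\epsilon_L\le\|H'A\Psi_0\|\le\|[H,A]\|$.

Now attach two extra sites in series to $f_0$, with hoppings $U_0/2$ and $3V_0$. Up to signs, $\|[H,A]\|$ is at most the length of the vector obtained by applying this enlarged hopping matrix to the coefficients of $A$. The matrix is bipartite, with $M+1$ sites on each sublattice, and $A$ ranges over one sublattice. Minimizing over $A$ therefore bounds $\epsilon_L$ by any positive eigenvalue. One such eigenvalue is the root $\omega_+$ of

$$\omega_+\left[1+\frac{U_0^2}{4(9V_0^2-\omega_+^2)}\right]=V_0^2\,g_L(\omega_+),\qquad0<\omega_+<\min(3V_0,\delta_L).\tag{11}$$

Altogether,

$$\omega_-\le\epsilon_L\le\omega_+<e_{\min}<\delta_L .\tag{12}$$

The level $\epsilon_L$ has one state in each of the four sectors of type $(-+++)$. By (b), these states are the projections of the vectors $\gamma^a_0\Psi_0$, so they form a multiplet with $S=I=1/2$. This consists of one hole doublet and one particle doublet. Because $\epsilon_L<\delta_L$, the odd orbitals offer nothing lower.

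The existence of $\epsilon$ is shown in the appendix. By (a), $\epsilon$ is nondecreasing in $V_0$ and nonincreasing in $U_0$. It is continuous because $|\partial\epsilon_L/\partial V_0|\le4$, and it never exceeds $\delta$. So the set where $\epsilon<\delta$ is an interval $0<V_0<V_c$.

To locate $V_c$ we insert $g(\delta)=\delta/V^2$ in eqs. (8) and (11). This gives $\omega_-\ge\delta$ for $V_0\ge V_+$, and $\lim\omega_+<\delta$ for $V_0<V_-$. Hence $V_-\le V_c\le V_+$.

**The wave function of the hole.** For an orbital $w$ define $\phi(w)=\langle\Psi_1|w_\downarrow|\Psi_0\rangle$, which can be taken real. Put $\phi_f=\phi(f_0)$ and $\chi=\langle\Psi_1|\zeta_\downarrow|\Psi_0\rangle$. The equations of motion give

$$(h+\epsilon_L)\phi=-\chi f_0 .\tag{13}$$

With $\kappa$ evaluated at $\omega=\epsilon_L$, and $y_L=g_L(\epsilon_L)$, the solution is

$$\phi(c_i)=-(-1)^iV_0\,y_L\,\phi_f\,\frac{\sinh(\ell+1-|i|)\kappa}{\sinh(\ell+1)\kappa},\qquad\phi(f_i)=-\frac V{\epsilon_L}\phi(c_i)\quad(i\ne0).\tag{14}$$

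Its norm is

$$\|\phi\|^2=\phi_f^2\left(1+V_0^2|g_L'(\epsilon_L)|\right).\tag{15}$$

Equation (12) implies $y_L\asymp1$.

The Ising form supplies two further facts:

$$|\phi_f|\asymp\psi,\qquad|\langle\Psi_1|O|\Psi_0\rangle|\le C\psi\quad\text{for chain-local }O.\tag{16}$$

The first follows from (b), since $\sqrt2\,|\phi_f|=\langle\Phi_1|Z_0|\Phi_0\rangle$. For the second, SO(4) symmetry lets us consider only monomials that map $(++++)$ to $(-+++)$. Each is a product of Pauli matrices on a fixed set of spins. By (d), its action on $\Phi_0$ is bounded pointwise by $C\Phi_0$, and $\Phi_1$ is positive.

In particular $|\chi|\le C\psi$. Solving eq. (13) outward from the impurity then gives $|\phi(w)|\le C\psi$ for each fixed orbital.

**The many-body state.** We next show that $\Psi_1$ is a single hole in the orbital $\phi$, with an error of order $\psi$. Define

$$\Gamma=\sum_w\phi(w)\,w_\downarrow,\qquad R=\Psi_1-\Gamma\Psi_0 .$$

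Equation (13) gives $[H,\Gamma]=\epsilon_L\Gamma+B$. Here $B=\chi f_{0\downarrow}-\phi_f\zeta_\downarrow$ acts only on the impurity, and $\|B\|\le C\psi$.

In the eigenbasis of $h$, $\phi(\pm e_k)=-\chi u_k/(\epsilon_L\pm e_k)$. The components at $+e_k$ have total norm at most $C\psi$. Those at $-e_k$, which multiply annihilation operators in $\Gamma^\dagger$, all have the same sign. Therefore

$$\sum_ku_k|\phi(-e_k)|=\Big|\phi_f-\sum_ku_k\phi(e_k)\Big|\le C\psi .$$

It follows that for every vector $\Phi$,

$$\|\Gamma^\dagger\Phi\|\le C\psi\,\|\Phi\|_* .\tag{17}$$

The remainder obeys $(H'-\epsilon_L)R=-B\Psi_0$. By eq. (6),

$$(H'+e_k-\epsilon_L)\,a_kR=-a_kB\Psi_0-u_k\zeta R .$$

We have $e_k>\epsilon_L$, and $H'$ is gapped by section IIIA. So on the subspace orthogonal to $\Psi_0$, the inverse of the operator on the left is bounded and Lipschitz in $e_k$, uniformly in $L$.

For the component along $\Psi_0$, note that $\langle\Psi_0|a_k|\Psi_1\rangle=\{a_k,\Gamma\}$. This gives $\langle\Psi_0|a_kR\rangle=\langle\Gamma^\dagger\Psi_0|a_k\Psi_0\rangle$, which is controlled by eq. (17) and $\|\Psi_0\|_*\le C$. Combining the two components,

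$$\|R\|_*\le C(\psi+\|R\|).$$

Suppose that $\|R\|\ge\psi$. Then (e) applies to $R/\|R\|$ and $\Psi_0$, with $\eta=1/2$. It gives a chain-local $O$ for which

$$\tfrac12\|R\|\le|\langle R|O|\Psi_0\rangle|\le|\langle\Psi_1|O|\Psi_0\rangle|+\|\Gamma^\dagger O\Psi_0\|\le C\psi,$$

by eqs. (16) and (17). Thus in every case

$$\|R\|_*\le C\psi .\tag{18}$$

This has two consequences. First, direct expansion gives $1-\|\phi\|^2=\|R\|^2+\|\Gamma^\dagger\Psi_0\|^2$, so

$$1-C\psi^2\le\|\phi\|^2\le1 .\tag{19}$$

Since $h$ is bounded, $|g_L'(\epsilon_L)|\ge1/C$. Equations (15), (16) and (19) then give

$$\psi^2\asymp\phi_f^2\asymp\frac1{|g_L'(\epsilon_L)|}.\tag{20}$$

Second, for any local observable $O$ that is even in the fermions,

$$|\langle\Psi_1|O|\Psi_1\rangle-\langle\Psi_0|O|\Psi_0\rangle|\le C\psi^2 .\tag{21}$$

To see this, average over the odd orbitals and subtract a constant so that $\langle\Psi_0|O|\Psi_0\rangle=0$. Since $\{\Gamma^\dagger,\Gamma\}$ is a number,

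$$\langle\Psi_1|O|\Psi_1\rangle=\langle\Psi_0|\Gamma^\dagger[O,\Gamma]\Psi_0\rangle-\langle\Gamma^\dagger\Psi_0|\Gamma^\dagger O\Psi_0\rangle+2\,{\rm Re}\langle\Psi_0|\Gamma^\dagger OR\rangle+\langle R|O|R\rangle .$$

The commutator is local and has norm at most $C\psi$. By eqs. (17) and (18), each term is at most $C\psi^2$.

Taking $O=\partial H/\partial V_0$ in eq. (21) and using (c), we find $\partial\epsilon_L/\partial V_0\asymp\psi^2$. Together with eq. (20), this gives

$$-\frac{dy_L}{dV_0}\asymp1,\tag{22}$$

uniformly in $L$ and on both sides of $V_c$.

**The two phases.** For $V_0<V_c$ we have $\epsilon<\lim e_{\min}$. This follows from $\epsilon<\delta$ if $V_0\ge V$, and from eq. (11) if $V_0<V$.

Write the electron operator of an even orbital $w$ at distance $|i|$ as $A+\tilde A^\dagger$, where $A$ and $\tilde A$ annihilate quasiparticles. With $\Theta$ the step function, eq. (6) gives

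$$\|A\Psi_1\|\le\frac{U_0}2\sup_{s\ge-\epsilon_L}\left|\langle w|\Theta(h)(h+s)^{-1}|f_0\rangle\right|.$$

The same bound holds for $\tilde A$ with $h\to-h$. This function of $h$ is analytic and uniformly bounded on a fixed neighborhood of the spectrum. Polynomials of degree $n$ therefore approximate it with an error exponentially small in $n$.

Since $\langle w|h^n|f_0\rangle=0$ for $n<|i|$, both norms decay exponentially in $|i|$. The operator $w^\dagger w-\frac12$ is a normal ordered bilinear in $A$ and $\tilde A$, so its expectation value also decays exponentially. This proves (i).

For $V_0<V_c$ we also have $y_L\to g(\epsilon)$. Letting $V_0\uparrow V_c$ and using eq. (22), we get $y_L\to g(\delta)$ at $V_0=V_c$. By eq. (2), the ratio of sinh's in eq. (14) then tends to 1 at $i=1$. By the recursion relation (13), it tends to 1 at every fixed $i$. Since $\|\phi\|\le1$, this forces $\phi_f\to0$, and the densities vanish by eqs. (20) and (21).

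Now fix $V_0>V_c$, and let the constants depend on $V_0$. By eq. (22), $y_L$ stays below $g(\delta)$ by a fixed amount. Equation (3) then requires $\epsilon_L>\delta$. So $\kappa=ik$, where $(\ell+1)k=\pi-x$ and $0<x<\pi$. Equation (2) becomes

$$1/y_L=\epsilon_L+2t(\cos k+\sin k\cot x).$$

Because $1/g(\delta)=\delta+2t$, we must have $k\cot x\asymp1$, and hence $x\asymp k\asymp1/L$. Equation (14) gives $\|\phi\|^2\asymp\phi_f^2L/x^2\asymp\phi_f^2L^3$. Thus $\psi^2\asymp L^{-3}$, and eq. (21) completes the proof of (ii).

The lowest hole state that is odd under reflection has $k=\pi/(\ell+1)$. It therefore lies above $\Psi_1$ by

$$\delta_L-\epsilon_L\asymp kx/L\asymp L^{-3}\qquad(V_0>V_c).\tag{23}$$

This is the tunnel splitting in the double well picture proposed in Ref. [7]. It is much smaller than the level spacing at the band edge, which is of order $L^{-2}$.

### C. Chemical Potential Versus Hybridization

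Let $\mu(N)=E(N)-E(N-1)$, where $E(N)$ is the ground state energy with $N$ electrons. The multiplet found above gives $\mu(2L+1)=-\mu(2L)=\epsilon_L$. By eq. (11), $\epsilon\le3V_0$, so these two levels start at the middle of the gap. They reach its edges at $V_c$ and remain there.

To see how they approach the edges, integrate eq. (22) from $V_0$ to $V_c$ and let $L\to\infty$:

$$g(\epsilon)-g(\delta)\asymp V_c-V_0 .$$

Near the band edge, eqs. (2) and (3) give $g(\epsilon)-g(\delta)\asymp\kappa$, $\delta-\epsilon\asymp\kappa^2$, and $|g'(\epsilon)|\asymp1/\kappa$. By eq. (14), the wave function decays as $e^{-|i|/\xi}$ with $\xi=1/\kappa$. Therefore, as $V_0\uparrow V_c$ in the infinite chain,

$$\frac\Delta2-\epsilon\asymp(V_c-V_0)^2,\qquad\xi\asymp\frac1{V_c-V_0},\qquad\phi_f^2\asymp V_c-V_0 .\tag{24}$$

The last quantity is the weight of the midgap pole in the impurity spectral function. By eq. (19), the total weight $\|\phi\|^2$ tends to 1. The hole thus leaves the impurity as a single quasiparticle, however large $U_0$ is.

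## IV. Conclusions

We have shown that a symmetric Anderson impurity in a one-dimensional hybridization gap semiconductor has no transition at half filling, and exactly one binding transition for a doped hole. The charge and the spin of the hole delocalize at the same point. The exponents in eq. (24) do not depend on $U_0$.

In the Ising language the hole is a domain wall, and the transition is its depinning from the junction. The exponents agree with those of Abraham's solution for a wall in the planar Ising model [20], although the junction of four legs is not a free fermion system.

The interaction does move the transition. Equation (10) shows that $V_c>V$ for every $U_0>0$, and that $V_c\to V$ as $U_0\to0$. It also gives

$$\frac{U_0V}6\le V_c^2\le V^2+\frac{U_0V^2}\Delta .$$

Thus at large $U_0$ the critical exchange $J_{eff}=8V_c^2/U_0$ stays bounded away from zero and infinity.

Yu and Guerrero [7] located the crossover by equating the cost of a hole on the isolated impurity site to $\Delta/2$. That condition is our equation for $V_-$ with $V$ replaced by $\Delta/2<V$. It is exact at $t=0$ and underestimates $V_c$ for every $t>0$. For their parameters, $t=V=1$ and $U_0=8$, eq. (10) gives $1.38<V_c<3.27$. This excludes their quoted estimate of 1.25. It is consistent with their data, which show a localized hole at $V_0=1$ and an extended one at $V_0=2$.

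We have not obtained the exact value of $V_c$ or the amplitudes in eq. (24). The proofs also rely on particle–hole symmetry and treat one hole. The asymmetric impurity and larger doping remain open.

## Appendix

In this appendix we prove (a)–(e) and the existence of $\epsilon$.

For (a)–(c) we use Ginibre's method of duplicate variables [21]. The Trotter formula writes $e^{-\tau H_\theta}$ as a limit of classical Ising models. The bonds in the time direction are ferromagnetic and weaken as the transverse field grows. The only negative bonds are the junction bonds with $\theta_a=-1$. Ground states are obtained by applying $e^{-\tau H_\theta}$ to the constant function and letting $\tau\to\infty$.

Take a copy $z$ of the $(++++)$ model and a copy $z'$ of the $\theta$ model, and write $z'_x=q_xz_x$. At fixed $q$, a bond of strength $J$ contributes $J(1\pm q_xq_y)z_xz_y$ to the exponent of the joint weight. These coefficients are nonnegative. So the joint weight is a combination of monomials $z_A=\prod_{x\in A}z_x$ with nonnegative coefficients. Call such a function *positive in $z$*. Products and partial sums of such functions are positive in $z$, and their sum over all $z$ is nonnegative.

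**Proof of (a).** Let $\mathcal Z_+$ and $\mathcal Z_\theta$ be the two partition functions. The derivative of $\ln(\mathcal Z_+/\mathcal Z_\theta)$ with respect to a bond strength is the joint average of $(1\mp q_xq_y)z_xz_y$. This is nonnegative. Taking the Trotter and zero temperature limits gives (a).

**Proof of (b).** The ratio $\langle\Phi_1|Z_0|\Phi_0\rangle/\psi$ is at most 1. It equals the average of the central spin at $\tau=0$ in a classical model with $\theta_1=+1$ for $\tau<0$ and $\theta_1=-1$ for $\tau>0$.

In this model write each spin of leg 1 as $q$ times the corresponding spin of leg 2. At fixed $q$ all couplings are nonnegative. Griffiths' inequality states that removing couplings from a ferromagnet cannot increase a spin average [21]. So the ratio is at least the value $m$ of $\langle Z_0\rangle$ when only leg 4 is attached.

This is the surface magnetization of a free Ising chain [22]. The chain has $2M+1$ Majorana operators, of which $Z_0$ is the first, and hoppings $U_0/2,t_0,t_1,\dots$. Only its zero mode has a nonzero ground state expectation value, namely $\pm1$. Thus $m$ is the amplitude of the normalized zero mode on the first site.

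In the original orbitals, the zero mode has amplitudes $1$ on that site, $-U_0/2V_0$ on $c_0$, and $-U_0t/2V_0V$ on $f_{\pm1}$. Hence

$$m=\left[1+\frac{U_0^2}{4V_0^2}\left(1+\frac{2t^2}{V^2}\right)\right]^{-1/2}\ge\frac1C .$$

**Proof of (c).** Summing the joint weight over earlier times gives $\Phi_0(z)\Phi_1(qz)=\sum_Aw_A(q)z_A$ with $w_A\ge0$. Therefore

$$\Lambda=\Phi_0(z)\Phi_1(z')-\Phi_1(z)\Phi_0(z')=\sum_Aw_A(q)(1-q_A)z_A$$

is positive in $z$. So is $D(z)+D(z')$, where $D=Z_0Z_{1,1}$. Summing $\Lambda^2[D(z)+D(z')]$ over $z$ and $q$ gives

$$D_{00}+D_{11}\ge2\psi D_{10},\qquad D_{jk}=\langle\Phi_j|D|\Phi_k\rangle .$$

The two Hamiltonians differ by $V_0D$, so $V_0D_{10}=\epsilon_L\psi$. The junction bond of leg 1 thus contributes $(D_{00}+D_{11})/2\ge\epsilon_L\psi^2/V_0$ to $\partial\epsilon_L/\partial V_0$. The other three bonds contribute nonnegative amounts by (a).

**Proof of (d).** Split $\Phi_0$ into the components $\Phi_\uparrow$ and $\Phi_\downarrow$ with $z_j=\pm1$. The eigenvalue equation reads

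$$(T-J)\Phi_\uparrow=\lambda_j\Phi_\downarrow,\qquad(T+J)\Phi_\downarrow=\lambda_j\Phi_\uparrow .$$

Here $J$ is the bounded diagonal exchange field on spin $j$, and $T$ is the part of $H_+-E_0$ that does not involve $j$. For $\nu>0$,

$$(T-J+\nu\lambda_j)(\Phi_\uparrow-\nu\Phi_\downarrow)=[\lambda_j(1-\nu^2)+2\nu J]\,\Phi_\downarrow .$$

The right side is nonnegative for a small $\nu$ independent of $L$. The matrix on the left is positive definite, since $T-J$ is a diagonal block of $H_+-E_0$. Its off-diagonal elements are nonpositive, so its inverse has nonnegative elements. Thus $\Phi_\uparrow\ge\nu\Phi_\downarrow$. Exchanging the components completes the proof.

**Proof of (e).** We truncate the bath to a few Krylov modes, as in Refs. [12,13]; see also Ref. [11]. In each family keep the $p$ modes spanned by the vectors $u_ke_k^j$, $0\le j<p$. Let $N_\perp$ count the quasiparticles in all other modes, and let $P$ project onto $N_\perp=0$.

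For any vector-valued polynomials $Q$ of degree less than $p$, one for each family,

$$\langle\Phi|N_\perp|\Phi\rangle\le\sum_ku_k^2\,\|Y_k-Q(e_k)\|^2 .$$

Jackson's theorem approximates a Lipschitz function on a bounded interval by such a polynomial with error $O(1/p)$. Its proof by convolution applies to vector-valued functions. Hence

$$\|(1-P)\Phi\|^2\le\langle\Phi|N_\perp|\Phi\rangle\le C\|\Phi\|_*^2/p^2 .\tag{A1}$$

The range of $P$ is the Fock space of the $4p$ retained modes, on which their operators act irreducibly. So for large $p$ there is an $O'$ built from these modes with $O'P\Phi'=P\Phi$ and $\|O'\|\le2$. Fix $p$ so large that $\|\Phi-O'\Phi'\|\le\eta/2$.

Each retained mode has the form $F(h)f_0$, where $F$ is a polynomial on one half of the real axis and zero on the other. The spectral measure of $f_0$ converges as $L\to\infty$, because each of its moments is eventually constant. The limit has infinite support, because all $t_n>0$. Thus the Gram matrix of the retained modes has a positive definite limit, and the orthonormalized $F$ have bounded coefficients.

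Since the spectrum of $h$ stays away from zero, these $F$ can be approximated on it by polynomials, uniformly in $L$. A polynomial of degree $r$ in $h$ maps $f_0$ into the span of $d_0,\dots,d_r$. So for some $r$ independent of $L$, $O'$ is within $\min(1,\eta/2)$ of an operator built from these orbitals.

**Existence of $\epsilon$.** Measure energies from the $U_0=0$ ground state. The matrix elements of $PHP$ then depend on $L$ only through finitely many sums $\sum_ku_k^2e_k^j$, and these converge. So the lowest eigenvalue of $PHP$ on the range of $P$, for a given fermion parity, has a limit $E^{(p)}$. If $E_L$ is the lowest eigenvalue of $H$ with that parity, the variational principle gives $\limsup E_L\le E^{(p)}$.

Conversely, suppose that the corresponding eigenvector has $\|\Phi\|_*\le C$ along a subsequence. Since $H-E_L\le C(p+N_\perp)$, eq. (A1) gives

$$\langle P\Phi|H-E_L|P\Phi\rangle=\langle(1-P)\Phi|H-E_L|(1-P)\Phi\rangle\le C/p .$$

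So $E^{(p)}\le\liminf E_L+C/p$ along that subsequence.

Applied to $\Psi_0$, these two bounds show that $E_0$ converges. If $\liminf\epsilon_L<\lim e_{\min}$, eq. (7) lets us apply them to $\Psi_1$ along a subsequence that attains the lower limit, and $\epsilon_L$ converges. Otherwise $\epsilon_L\to\lim e_{\min}$ by eq. (12).
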